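# A short proof of Ferenczi's theorem on real hereditarily indecomposable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferenczi constructed real hereditarily indecomposable Banach spaces whose operator algebras modulo the strictly singular operators are $\mathbb C$ and $\mathbb H$. He deduced that a complex space can be totally incomparable with its conjugate. We give a short self-contained proof, including the statement about operators on arbitrary real subspaces. The special functionals of Gowers and Maurey are replaced by distances to lines. The usual norm estimates are replaced by one lemma, proved by maximizing a ratio over intervals.

## 1. Introduction

Unless stated otherwise, subspaces are closed, infinite-dimensional and **real**, and operators are bounded and **real**-linear. A space is *hereditarily indecomposable* (H.I.) if no subspace is a topological direct sum of two subspaces. An operator is *strictly singular* if it is bounded below on no subspace. We write $\mathcal L$ and $\mathcal S$ for the operators and the strictly singular operators, and $\iota_Y$ for the inclusion of a subspace $Y$.

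A *complex structure* on $X$ is an operator $J$ with $J^2=-\mathrm{Id}$. Up to renorming, it makes $X$ a complex Banach space $X^J$. Two complex spaces are *totally incomparable* if no complex subspace of one is complex-isomorphic to a complex subspace of the other.

**Theorem A.** *Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. There is a separable infinite-dimensional Banach space $X=X_{\mathbb K}$ over $\mathbb K$, with scalars acting on the left, with the following property. For every real subspace $Y$ and every real-linear operator $T:Y\to X$, there is a unique $\lambda\in\mathbb K$ such that $T-\lambda\iota_Y$ is strictly singular.*

This yields Theorems 1–3 of Ferenczi's paper [F2], in the numbering of the arXiv version.

**Theorem B.**

1. *The space $X=X_{\mathbb K}$ is H.I. as a real space. The algebra $\mathcal L(X)/\mathcal S(X)$ is isomorphic to $\mathbb K$, and $\dim \mathcal L(Y,X)/\mathcal S(Y,X)=\dim_{\mathbb R}\mathbb K$ for every subspace $Y$.*
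2. *Up to isomorphism, $X_{\mathbb C}$ has exactly two complex structures. They are conjugate, H.I., isometric as real spaces, and totally incomparable as complex spaces.*
3. *Up to isomorphism, $X_{\mathbb H}$ has exactly one complex structure.*

### Previous proofs

Theorem A is due to Gowers and Maurey [GM1] for $\mathbb R$, and to Ferenczi [F2] for $\mathbb C$ and $\mathbb H$. Complex spaces not isomorphic to their conjugates had been found earlier by Bourgain [B] and Szarek [Sz].

Ferenczi's proof imports five lemmas from [GM2]. It runs the special-sequence argument once for the H.I. property and again for the operators in the complex case. In the quaternionic case it invokes the structure theory of real H.I. spaces from [F1].

Cuellar Carrera [C] later treated real-linear operators on a complex version of the space of Argyros, Lopez-Abad and Todorcevic [ALT]. That proof also uses special functionals, and establishes the H.I. property as a separate step. Argyros and Motakis [AM] gave a different construction of H.I. spaces, using Schreier families, saturation under constraints and four kinds of averages. Ferenczi and Galego [FG] shortened the passage from operators to complex structures, and we use their argument in Section 5. I know of no simpler published route to the full theorem than that of [F2] with this shortening.

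### What is new

The theorems are known. The contribution is the construction and its proof, which make three simplifications.

- **Distances replace functionals.** We code only vectors, and the conditional part of the norm is a sum of distances to the $\mathbb K$-lines they span. No norming set, Hahn–Banach argument or cancellation of signs is needed. The three scalar algebras are treated identically.
- **One lemma supplies the norm estimates.** Lemma 1 replaces the construction of $\ell_1$-averages and the upper estimate for rapidly increasing sequences. There is no class of concave functions, auxiliary space or basic inequality.
- **The coding argument is run once.** It gives Theorem A directly, and the H.I. property is an immediate corollary. No theory of H.I. spaces is used.

Sections 2–4 prove Theorem A from the definitions, without citing any result.

Several ideas are inherited. The implicit norm follows Tsirelson, Figiel–Johnson and Schlumprecht [S], in the mixed form of Argyros and Deliyanni [AD]. Injective coding goes back to Maurey and Rosenthal [MR], and vectors are coded together with functionals in [AM]. Rapidly increasing sequences, and the plan of first showing that $Ty$ is close to the line through $y$, come from [S, GM1, ALT, F2, C]. Lemma 1 is a variant of James's blocking argument and of the minimal-interval argument in [GM1].

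## 2. The space

Let $c_{00}$ be the space of finitely supported $\mathbb K$-valued sequences. A vector is *rational* if all real components of its coordinates are rational.

For an interval $E\subset\mathbb N$, let $Ex$ be the restriction of $x$ to $E$. Let $P_n$ be restriction to $[1,n]$. The *range* $\operatorname{ran}x$ is the smallest interval containing the support of $x$. We write $E<F$ if $\max E<\min F$, and $x<y$ if $\operatorname{ran}x<\operatorname{ran}y$. For a sequence $(x_i)$ and a finite set $I$, put $x_I=\sum_{i\in I}x_i$.

Define
$$m_1=8,\qquad n_j=m_j^{3m_j},\qquad m_{j+1}=5n_j^2 .$$
There are countably many tuples $(j;z_1,\dots,z_s)$ with $j$ odd, $s\ge0$, and $z_1<\dots<z_s$ nonzero rational vectors. Fix an injection $\sigma$ from these tuples into the even integers such that $\sigma(j;z_1,\dots,z_s)>j$.

Given a norm $\|\cdot\|$ on $c_{00}$, define seminorms as follows. For **even** $k$, let
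$$\|x\|_k=\frac1{m_k}\sup\Big\{\sum_{s=1}^r\|E_sx\| : r\le n_k,\ E_1<\dots<E_r\text{ intervals}\Big\},\tag{1}$$
and put
$$d_k(x,z)=\inf_{\lambda\in\mathbb K}\|x-\lambda z\|_k .$$
For **odd** $j$, let
$$\|x\|_j=\frac1{m_j}\sup\ \sum_{s=1}^{n_j}d_{k_s}(E_sEx,\,z_s).\tag{2}$$
Here the supremum is over all intervals $E$ and all nonzero rational vectors $z_1<\dots<z_{n_j}$, with
$$E_s=\operatorname{ran}z_s,\qquad k_s=\sigma(j;z_1,\dots,z_{s-1}).$$

We want a norm satisfying
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{l\ge1}\|x\|_l\Big\}.\tag{3}$$

To obtain one, let $\mathcal N$ be the set of $\mathbb K$-homogeneous norms between $\|\cdot\|_\infty$ and $\|\cdot\|_{\ell_1}$ for which all interval projections are contractive. The right side of (3) defines an order-preserving map $\Phi:\mathcal N\to\mathcal N$. Indeed, $d_k(\cdot,z)$ is a $\mathbb K$-homogeneous seminorm dominated by $\|\cdot\|_k$, and an intersection of intervals is an interval.

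Let $\nu^*$ be the pointwise supremum of the family $\{\nu\in\mathcal N:\nu\le\Phi\nu\}$, which contains $\|\cdot\|_\infty$. Then $\nu^*\in\mathcal N$, and monotonicity gives $\nu^*\le\Phi\nu^*$. Hence $\Phi\nu^*$ also belongs to the family, so $\Phi\nu^*=\nu^*$.

From now on $\|\cdot\|=\nu^*$, and $X$ is the completion of $c_{00}$. The seminorms $\|\cdot\|_l\le\|\cdot\|$ extend to $X$. Interval projections are contractive for the norm and for each of these seminorms, and $P_nx\to x$ for all $x\in X$.

Taking $\lambda=0$ in the distances in (2) shows that, for **every** $l$ and every $x\in c_{00}$,
$$\|x\|_l\le\frac1{m_l}\sup\Big\{\sum_{s=1}^r\|E_sx\|: r\le n_l,\ E_1<\dots<E_r\Big\}\le\frac{\|x\|_{\ell_1}}{m_l}.\tag{4}$$

## 3. The interval lemma

**Lemma 1.** *Let $N=n_j$, and let $x_1<\dots<x_N$ have norm at most $1$. Suppose that $\|x_1+\dots+x_N\|\ge N/m_j^2$. Then there is an interval $I\subset[1,N]$ such that*
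$$\|x_I\|_l\le\frac4{m_l}\|x_I\|\quad(l<j),\qquad\text{and}\qquad m_j\le\|x_I\|=\sup_{l\ge j}\|x_I\|_l .$$

*Proof.* Put $m=m_j$ and $\theta=1-1/m$. Choose a nonempty interval $I$ maximizing $\|x_I\|/|I|^\theta$, and call the maximum $c$. Comparison with $[1,N]$ gives
$$\|x_I\|\ge c\ge N^{1/m}/m^2=m .$$

Let $E_1<\dots<E_r$ be intervals with $r\le m$. The sets $I_s=\{i\in I:\operatorname{ran}x_i\subset E_s\}$ are disjoint intervals. The vector $E_sx_I$ is the sum of $x_{I_s}$ and at most two vectors $E_sx_i$, each of norm at most $1$. By maximality and Hölder's inequality,
$$\sum_s\|E_sx_I\|\le c\sum_s|I_s|^\theta+2m\le m^{1/m}c\,|I|^\theta+2m\le4\|x_I\| .$$

Since $n_l\le m$ for $l<j$, the first assertion follows from (4). In particular $\|x_I\|_l\le\|x_I\|/2$ for $l<j$. Also $\|x_I\|_\infty\le1<\|x_I\|$. So (3) gives the second assertion. $\square$

**Corollary 2.** *For every $n$, every subspace $Z$ of $X$ contains a unit vector $y$ with $\|y\|_l<5/m_l$ for all $l\le n$.*

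*Proof.* Take an even $j>n$ and put $N=n_j$. Each $Z\cap\ker P_p$ is nonzero. We can therefore choose successively unit vectors $y_i\in Z$ and unit vectors $x_1<\dots<x_N$ in $c_{00}$ with $\sum_i\|x_i-y_i\|\le1$.

By (1), $\|\sum_i x_i\|\ge N/m_j$, so Lemma 1 provides an interval $I$. For $l<j$ we have $\|y_I\|\ge m_j-1>2m_l$, and hence
$$\|y_I\|_l\le\frac4{m_l}(\|y_I\|+1)+1\le\frac4{m_l}\|y_I\|+2<\frac5{m_l}\|y_I\| .$$
Take $y=y_I/\|y_I\|$. $\square$

## 4. Proof of Theorem A

Fix a subspace $Y$ and an operator $T:Y\to X$. We may assume $\|T\|\le1$. Put
$$d(v,u)=\inf_{\lambda\in\mathbb K}\|v-\lambda u\|$$
and
$$A_n=\big\{y\in Y:\ \|y\|\le1,\ \ P_ny=P_nTy=0,\ \ \|y\|_l<5/m_l\text{ for all }l\le n\big\}.$$
The sets $A_n$ are convex, contain $0$, and decrease with $n$. The equations $P_ny=P_nTy=0$ define a subspace of finite codimension in $Y$. So Corollary 2 gives:
$$\text{every subspace of }Y\text{ contains a unit vector of }A_n.\tag{5}$$

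**Proposition 3.** $\displaystyle\lim_{n\to\infty}\ \sup_{y\in A_n}d(Ty,y)=0$.

*Proof.* Suppose not. Then there is $\delta>0$ such that every $A_n$ contains a vector $y$ with $d(Ty,y)>\delta$. Such a vector has $\|y\|\ge\|Ty\|>\delta$. Shrinking it slightly, we may also assume $\|y\|<1$.

**Step 1: passing to finite supports.** We choose $y_i\in Y$, rational vectors $u_1<u_2<\cdots$, and vectors $v_i$ supported in $\operatorname{ran}u_i$, such that $\|u_i-y_i\|+\|v_i-Ty_i\|\le2^{-i}$ and
$$\delta<\|u_i\|<1,\qquad \|u_i\|_l<5/m_l\quad(l\le i),\qquad d(v_i,u_i)>\delta .\tag{6}$$

At stage $i$, take $p\ge i$ beyond the earlier ranges, and take $y_i\in A_p$ as above. For large $q$, let $v_i=P_qTy_i$, and let $u_i$ be a rational vector close to $P_qy_i$ with range exactly $[p+1,q]$. The conditions (6) hold for the pair $(y_i,Ty_i)$, and they survive small perturbations. Here we use that $d(v,u)$ is continuous where $u\ne0$, since its infimum may be restricted to $|\lambda|\le2\|v\|/\|u\|$.

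As $\|T\|\le1$, all finitely supported real coefficients $a_i\in[0,1]$ satisfy
$$\Big\|\sum_i a_iv_i\Big\|\le\Big\|\sum_i a_iu_i\Big\|+1.\tag{7}$$
We shall contradict (7).

**Step 2: isolating one seminorm.** *Let $k$ be even with $m_k\ge1/\delta$. There are finite sets $B$, with $\min B$ arbitrarily large, such that $\|u_B\|\ge1$ and the vectors $x=u_B/\|u_B\|$ and $w=v_B/\|u_B\|$ satisfy*
$$\|x\|_l\le\frac4{\min(m_k,m_l)}\quad(l\ne k),\qquad d_k(w,u_B)\ge\frac\delta5 .\tag{8}$$

By (4), each set $L_i=\{l>k:\|u_i\|_l>1/n_k\}$ is finite. By (6) and $m_{k+1}\ge5n_k$, all its elements exceed $i$. We can therefore select $n_k$ indices $i>k$, as large as we wish, whose sets $L_i$ are pairwise disjoint.

By (1), the sum of the selected $u_i$ has norm at least $\delta n_k/m_k\ge n_k/m_k^2$. Lemma 1 gives a set $B$ of selected indices with
$$\|u_B\|_l\le\frac4{m_l}\|u_B\|\quad(l<k),\qquad m_k\le\|u_B\|=\sup_{l\ge k}\|u_B\|_l .$$
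Each $l>k$ belongs to $L_i$ for at most one $i\in B$, so $\|u_B\|_l\le 1+|B|/n_k\le2$. This proves the first part of (8). It also shows that the supremum above is attained at $l=k$. Hence, by (6),
$$\|u_B\|=\|u_B\|_k\le5|B|/m_k .$$
For any $\lambda\in\mathbb K$, using the intervals $\operatorname{ran}u_i$, $i\in B$, in (1) gives
$$\|v_B-\lambda u_B\|_k\ge\frac1{m_k}\sum_{i\in B}\|v_i-\lambda u_i\|\ge\frac{\delta|B|}{m_k}\ge\frac\delta5\|u_B\| .$$
This proves the second part of (8).

**Step 3: following the code.** Fix an odd $j$ with $m_j\ge1/\delta$, and put $N=n_j$. Choose sets $B_1<\dots<B_N$ recursively. At stage $s$, apply Step 2 with $k=k_s$, where
$$k_s=\sigma(j;z_1,\dots,z_{s-1})>j,$$
and put
$$z_s=u_{B_s},\qquad x_s=z_s/\|z_s\|,\qquad w_s=v_{B_s}/\|z_s\| .$$
The $z_s$ are successive nonzero rational vectors, so the recursion is well defined. Each $w_s$ is supported in $\operatorname{ran}z_s$. Using the sequence $(z_s)$ in (2), we obtain
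$$\Big\|\sum_{s=1}^Nw_s\Big\|\ge\frac1{m_j}\sum_{s=1}^Nd_{k_s}(w_s,z_s)\ge\frac{\delta N}{5m_j}.\tag{9}$$

We now bound $\sum_s x_s$ from above. The integers $k_s$ are distinct. By (8), $\|x_s\|_l\le4/m_{j+1}\le N^{-2}$ whenever $l>j$ and $l\ne k_s$. Hence, for every interval $I\subset[1,N]$ and every $l>j$,
$$\|x_I\|_l\le2,\qquad\text{and}\qquad\|x_I\|_l\le1/N\ \text{ if }l\notin\{k_1,\dots,k_N\}.\tag{10}$$

We claim that $\|x_I\|_j\le3$. Take any sequence $z'_1<\dots<z'_N$ allowed in (2), with ranges $E'_s$ and codes $k'_s$. Consider the seminorm
$$\rho(x)=\frac1{m_j}\sum_{s=1}^Nd_{k'_s}(E'_sx,z'_s)\le\|x\| .$$
Let $t$ be the first index with $z'_t\ne z_t$, or $t=N+1$ if there is none. For $x=x_I$, the $s$-th summand is at most $\|x_I\|_{k'_s}$, and there are three cases.

- If $s<t$, then $E'_sx_I$ is $x_s$ or $0$. It lies on the line $\mathbb Kz'_s$, so the summand is $0$.
- If $s=t$, the summand is at most $2$ by (10).
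- If $s>t$, then $(z'_1,\dots,z'_{s-1})$ is not an initial segment of $(z_1,\dots,z_N)$. Since $\sigma$ is injective, $k'_s\notin\{k_1,\dots,k_N\}$. The summand is at most $1/N$ by (10).

Thus $\rho(x_I)\le3/m_j\le1$ for every interval $I$. For any interval $E$, the vector $Ex_I$ is the sum of some $x_{I'}$, with $I'$ a possibly empty interval, and at most two vectors of norm at most $1$. So $\rho(Ex_I)\le3$, which proves the claim.

We have shown that $\sup_{l\ge j}\|x_I\|_l\le3<m_j$ for every interval $I$. The conclusion of Lemma 1 therefore fails, and so
$$\Big\|\sum_{s=1}^Nx_s\Big\|<\frac N{m_j^2}.\tag{11}$$

The sets $B_s$ are disjoint and $\|z_s\|\ge1$, so (7) gives $\|\sum_s w_s\|\le\|\sum_s x_s\|+1$. Together with (9) and (11), this yields
$$\frac\delta5\le\frac1{m_j}+\frac{m_j}{n_j},$$
which is false for large $j$. $\square$

**Completion of the proof of Theorem A.** By (5), choose unit vectors $y_n\in A_n$. Proposition 3 gives scalars $\lambda_n$ with $Ty_n-\lambda_ny_n\to0$, and these scalars are bounded. Since the $A_n$ decrease, we may pass to a subsequence and assume $\lambda_n\to\lambda$. Put $S=T-\lambda\iota_Y$, so that $Sy_n\to0$.

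Let $Z$ be any subspace of $Y$. Choose $p_n\ge n$ with $\|P_{p_n}y_n\|\ge1/2$. By (5), choose unit vectors $y'_n\in Z\cap A_{p_n}$. Then $(y_n+y'_n)/2\in A_n$. Proposition 3 and $Sy_n\to0$ give scalars $\mu_n$ with
$$Sy'_n-\mu_n(y_n+y'_n)\to0 .$$
Apply $P_{p_n}$, which annihilates both $y'_n$ and $Sy'_n$. We get $\mu_nP_{p_n}y_n\to0$, so $\mu_n\to0$, and therefore $Sy'_n\to0$. Hence $S$ is not bounded below on $Z$. This proves that $S$ is strictly singular.

Finally, if $\lambda'\ne\lambda$, then $T-\lambda'\iota_Y$ is not strictly singular. To see this, pass to a subsequence of $(y_n)$ that is a small perturbation of a normalized block sequence and has $\sum_n\|Sy_n\|$ sufficiently small. On its closed real span, $\|S\|<|\lambda-\lambda'|$. So $T-\lambda'\iota_Y=S+(\lambda-\lambda')\iota_Y$ is bounded below there. $\square$

## 5. Proof of Theorem B

We use two textbook facts [LT, §2.c]. Strictly singular operators are stable under sums and under composition with bounded operators. The sum of an invertible operator and a strictly singular operator is Fredholm of index $0$.

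**Part 1.** Suppose that $Y\oplus Z\subset X$ is a topological direct sum of two subspaces. Write the projection onto $Y$ as $\lambda\iota_{Y\oplus Z}+S$ with $S$ strictly singular. Then $S$ is multiplication by $1-\lambda$ on $Y$ and by $-\lambda$ on $Z$. Both scalars must vanish, which is impossible. So $X$ is H.I.

By Theorem A, the map $\lambda\mapsto\lambda\iota_Y+\mathcal S(Y,X)$ is a real-linear bijection from $\mathbb K$ onto $\mathcal L(Y,X)/\mathcal S(Y,X)$. For $Y=X$ it is multiplicative.

**Reduction to scalar complex structures.** This argument is from [FG]. Let $J=\lambda\,\mathrm{Id}+S$ be a complex structure on $X$, with $S$ strictly singular. By Part 1, $\lambda^2=-1$. The operator $U=J+\lambda\,\mathrm{Id}$ satisfies $U(\lambda x)=JUx$, so it is complex-linear from $X^\lambda$ to $X^J$.

Moreover, $U=2\lambda\,\mathrm{Id}+S$ is Fredholm of index $0$. Its kernel and cokernel thus have the same finite complex dimension, and a complex-linear finite-rank perturbation of $U$ is an isomorphism. Hence $X^J\cong X^\lambda$.

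**Part 2.** For $\mathbb K=\mathbb C$ we have $\lambda=\pm\mathbf i$. The conjugate spaces $X^{\mathbf i}$ and $X^{-\mathbf i}$ have the same underlying real normed space. They are H.I. because a complex decomposition is also a real one.

Let $Y$ be a complex subspace of $X^{\mathbf i}$, and let $T:Y\to X^{-\mathbf i}$ be complex-linear, so that $T(\mathbf iy)=-\mathbf iTy$. Write $T=\lambda\iota_Y+S$ as in Theorem A. Then
$$2\mathbf i\lambda y=-S(\mathbf iy)-\mathbf iSy\qquad(y\in Y).$$
The right side is a strictly singular operator of $y$, so $\lambda=0$. Thus $T=S$ is not an embedding. The two structures are totally incomparable, and in particular not isomorphic.

**Part 3.** Let $\lambda\in\mathbb H$ satisfy $\lambda^2=-1$. Put $q=\lambda+\mathbf i$ if $\lambda\ne-\mathbf i$, and $q=\mathbf j$ otherwise. Then $q\ne0$ and $q\mathbf i=\lambda q$. So $x\mapsto qx$ is a complex isomorphism from $X^{\mathbf i}$ onto $X^\lambda$. $\square$

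**Remark.** The remaining theorem in the introduction of [F2] provides a space with an unconditional basis, not isomorphic to $\ell_2$, with a unique complex structure. Kalton later observed that classical spaces such as $\ell_1$ already have this property; see the introduction of [C]. For completeness, here is the argument.

Let $J$ be a complex structure on real $\ell_1$. Such structures exist because $\ell_1\cong\ell_1\oplus\ell_1$. The map $x\mapsto x-\mathbf iJx$ identifies $\ell_1^J$ with the $\mathbf i$-eigenspace of $J$ in complex $\ell_1$, and this eigenspace is complemented. By Pełczyński's theorem [LT, Theorem 2.a.3], every infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$.
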